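# Gaussian Approximation of Regression Quantiles in Total Variation at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference for quantile regression rests on a normal approximation whose accuracy has been hard to determine. The Bahadur representation gives an error of order $n^{-1/4}$, and the known improvement to nearly $n^{-1/2}$ requires a fixed dimension and non-lattice covariates. In this paper, we use convolution smoothing of the estimating equations as a proof device for the ordinary, unsmoothed estimator. For $p$ standardized covariates with norm of order $\sqrt p$ and bounded kurtosis, we show that the joint law of the regression quantiles at finitely many levels is within $Cp/\sqrt n$ of a Gaussian law in total variation. The covariates may be discrete, the errors may be heteroscedastic, and there is no logarithmic factor. A matching lower bound shows that the rate is optimal in both $n$ and $p$. As an application, we obtain confidence intervals that need no density estimate and undercover by at most $O(p^2/n)$.

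## 1. Introduction

Quantile regression [1, 2] describes how covariates act on different parts of the distribution of a response. In many applications the covariates are numerous and mostly discrete, such as indicators of treatment, sex and study center. Standard tests and intervals replace the law of the estimated coefficients by a Gaussian law, so their reliability depends on the error of this replacement.

For least squares, the Berry–Esseen theorem gives an error of order $n^{-1/2}$. For regression quantiles, the usual argument is the Bahadur representation [3], whose normalized remainder is of exact order $n^{-1/4}$ even for a sample quantile [4]. Yet the explicit density of order statistics shows that the true error in the one-sample problem is $O(n^{-1/2})$, in total variation and jointly over several levels [5].

Extending this fact to regression has proved difficult. Refined approximations for least absolute deviations were studied in [6, 7]. The closest result to ours is that of Portnoy [8], who approximated the density of regression quantiles with an error of order $n^{-1/2}$ times a power of $\log n$, and derived a strong approximation of the quantile process. His result holds for fixed $p$ under a Cramér-type condition on the covariates, which excludes designs made of dummy variables. It leaves open whether the rate holds for general designs, whether the logarithm is needed, and how the error depends on $p$.

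In increasing dimensions, the general theory for regression quantiles [9, 10, 11, 12] proceeds through a Bahadur remainder of order $(p^3/n)^{1/4}$, up to logarithms. For the convolution-smoothed estimator, normal approximation of contrasts was proved in [13] under $p^{8/3}=o(n)$. Related work treats the barrier $p^2\asymp n$ for smooth estimating equations [14], coverage bias when $p\asymp n$ [15, 16], and common parameters in fixed-effects panels [17, 18]. To our knowledge, no total variation bound is available for regression quantiles in increasing dimensions. Table 1 summarizes the comparison.

| Approach | Setting | Quantity bounded | Order |
|---|---|---|---|
| Bahadur representation [11, 12] | growing $p$ | norm of remainder | $(p^3/n)^{1/4}$, up to logarithms |
| Reiss [5] | one sample | total variation | $n^{-1/2}$ |
| Portnoy [8] | fixed $p$, non-lattice design | error in density | $n^{-1/2}$, up to logarithms |
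| This paper | growing $p$, discrete designs allowed | total variation | $p/\sqrt n$ |

*Table 1. Accuracy of Gaussian approximations for regression quantiles.*

In this paper, we answer all three questions. One step of our proof is the smoothing used by He, Pan, Tan and Zhou [19] for censored quantile regression, building on [13, 20]. Convolving the indicator in the estimating equations with a kernel turns them into gradients of smooth convex losses that are locally strongly convex with high probability. In [19] the smoothed solution is the estimator, and the bandwidth exceeds $n^{-1/2}$ in order. Here it is an auxiliary object, the bandwidth is $n^{-2}$, and we also smooth the right-hand side of the equations by adding a little noise.

Theoretically, this construction has three uses.

- The auxiliary solution has an explicit density, which can be compared with the Gaussian density without a non-lattice condition.
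- Given the auxiliary solution, the residuals retain enough independence to yield quadratic growth of the loss at distance $p/n$, with no logarithmic loss.
- The difference between the auxiliary solution and the regression quantile is a function of the residuals. Conditionally on them it is a constant shift of a smooth density, so closeness in norm becomes closeness in total variation.

Several ingredients are classical. These are the change-of-variables formula for the density of an M-estimator [21], exponential tilting as in saddlepoint methods [6], and band-limited smoothing [22]. Conditioning on the configuration of residuals goes back to Fisher [23], and equivariance was used to obtain convergence of densities in [24].

Section 2 introduces the model and the auxiliary equations. Section 3 states the upper bound, the lower bound and an application to inference. The proofs are in Appendices A and B.

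**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\mathbb B(R)$ for the closed ball of radius $R$ about the origin, and $x_+=\max(x,0)$. The total variation distance is $d_{\rm TV}(P,P')=\sup_A|P(A)-P'(A)|$, the supremum being over Borel sets. The relation $a\lesssim b$ means $a\le Cb$ for a constant $C$ that does not depend on $(n,p)$.

## 2. Regression Quantiles

Let $x_1,\dots,x_n\in\mathbb R^p$ be fixed, with $\Sigma=n^{-1}\sum_i x_ix_i^{\rm T}$ positive definite. Random covariates are covered by conditioning. Let $y_1,\dots,y_n$ be independent with distribution functions $F_i$. Given levels $0<\tau_1<\dots<\tau_m<1$, assume that
$$
F_i(x_i^{\rm T}\beta_k^*)=\tau_k,\qquad i\le n,\ k\le m. \tag{2.1}
$$

### 2.1. The Koenker–Bassett estimator

Let $\rho_\tau(u)=u\{\tau-\mathbb 1(u<0)\}$. The regression quantile $\hat\beta_k$ minimizes $\sum_i\rho_{\tau_k}(y_i-x_i^{\rm T}\beta)$. The set $\mathcal M_k$ of minimizers is a nonempty compact polytope, and it is often not a single point when the design is discrete. We set $\hat\beta_k={\rm sel}(\mathcal M_k)$, where ${\rm sel}$ is any measurable rule with
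$$
{\rm sel}(\mathcal M)\in\mathcal M,\qquad {\rm sel}(\mathcal M+b)={\rm sel}(\mathcal M)+b .
$$
The centroid and the lexicographically smallest vertex are examples.

It is convenient to standardize. Put $d=mp$ and
$$
z_i=n^{-1/2}\Sigma^{-1/2}x_i,\qquad \theta_k=n^{1/2}\Sigma^{1/2}(\beta_k-\beta_k^*),\qquad \theta=(\theta_1,\dots,\theta_m)\in\mathbb R^d,
$$
so that $\sum_i z_iz_i^{\rm T}=I_p$. Define
$$
\varepsilon_{ik}=y_i-x_i^{\rm T}\beta_k^*,\qquad t_{ik}=z_i^{\rm T}\theta_k,\qquad r_{ik}=\varepsilon_{ik}-t_{ik}.
$$
The standardized estimator $\hat\theta_k$ minimizes $L_k(\theta_k)=\sum_i\rho_{\tau_k}(r_{ik})$.

### 2.2. A doubly smoothed estimating equation

Let $K$ be a continuous symmetric density supported on $[-1,1]$, with distribution function $\bar K$, and let $K_h(u)=K(u/h)/h$. We construct the auxiliary solution in two steps.

1. Smooth the indicators as in [19]. With $B_{ik}=\bar K(-r_{ik}/h)$, define
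$$
Q_k(\theta_k)=\sum_i(B_{ik}-\tau_k)z_i,\qquad \nabla Q_k(\theta_k)=\sum_iK_h(r_{ik})z_iz_i^{\rm T}\succeq0 .
$$

2. Smooth the right-hand side. Independently of the data, let $V=(V_1,\dots,V_m)\in\mathbb R^d$ have i.i.d. coordinates distributed as $\sigma W$. Here $W$ has density $\frac{3}{8\pi}\{\sin(x/4)/(x/4)\}^4$, which has variance $12$ and a characteristic function that vanishes outside $[-1,1]$. Let $\tilde\theta_k$ be a solution of $Q_k(\theta_k)=V_k$ at which $\nabla Q_k$ is nonsingular, if there is one.

Since $Q_k$ is the gradient of a convex function, the solution set is convex, so such a solution is unique. Write $Q=(Q_1,\dots,Q_m)$ and let $\varphi$ be the density of $V$. Given $y$, the map $Q$ is $C^1$ and injective on the open set $\{\det\nabla Q>0\}$. A change of variables gives, for measurable $g\ge0$,
$$
\mathbb E\{g(y,\tilde\theta);\ \tilde\theta\text{ exists}\}=\int\mathbb E\{g(y,\theta)\Psi(y,\theta)\}\,d\theta,\qquad \Psi=\varphi(Q(\theta))\det\nabla Q(\theta). \tag{2.2}
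$$
The same formula holds for each level separately. In particular, $\tilde\theta$ has the sub-probability density $q(\theta)=\mathbb E\Psi(y,\theta)$.

## 3. Theoretical Analysis

### 3.1. Regularity conditions

**Condition 3.1 (Design).** There is $\kappa>0$ such that $n^{-1}\sum_i|x_i^{\rm T}u|\ge\kappa\|\Sigma^{1/2}u\|$ for all $u\in\mathbb R^p$.

**Condition 3.2 (Densities).** There are $w_0,\underline f,\overline f>0$ such that, on each interval $[x_i^{\rm T}\beta_k^*-w_0,\ x_i^{\rm T}\beta_k^*+w_0]$, $F_i$ has a twice continuously differentiable density $f_i$ with $f_i\ge\underline f$ and $\max(f_i,|f_i'|,|f_i''|)\le\overline f$.

Define
$$
\zeta_p=\max_i\|\Sigma^{-1/2}x_i\|,\qquad m_4=\sup_{\|u\|=1}\frac1n\sum_i(u^{\rm T}\Sigma^{-1/2}x_i)^4 .
$$
Always $\zeta_p^2\ge p$, and $\zeta_p^2\asymp p$ for a balanced design. By Hölder's inequality, Condition 3.1 holds with $\kappa=\max(m_4^{-1/2},\zeta_p^{-1})$. It therefore follows from bounded kurtosis, and it is automatic when the standardized covariate vectors are bounded. Condition 3.2 is local, and no moments of $y_i$ are required.

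### 3.2. Rate of Gaussian approximation

Let $J_k=n^{-1}\sum_if_i(x_i^{\rm T}\beta_k^*)x_ix_i^{\rm T}$. Let $\Xi$ be the $d\times d$ matrix with blocks
$$
\Xi_{kl}=\{\min(\tau_k,\tau_l)-\tau_k\tau_l\}\,J_k^{-1}\Sigma J_l^{-1},
$$
and let $P_n$ be the law of $\{\sqrt n(\hat\beta_k-\beta_k^*)\}_{k\le m}$.

**Theorem 3.1 (Upper bound).** *Assume (2.1) and Conditions 3.1 and 3.2. Then*
$$
d_{\rm TV}\{P_n,\ N(0,\Xi)\}\le C\,\zeta_p\sqrt{p/n},
$$
*where $C$ depends only on $(\tau_1,\dots,\tau_m,\kappa,w_0,\underline f,\overline f)$.*

For fixed $p$ and bounded standardized covariates, the error is thus $O(n^{-1/2})$ for every design. For a balanced design in increasing dimensions it is $O(p/\sqrt n)$. The bound passes to every measurable function of the estimator, including quadratic forms, maxima of coordinates and interquantile differences. Equivalently, the estimator can be coupled to a Gaussian vector so that the two are equal with probability at least $1-C\zeta_p\sqrt{p/n}$.

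The next result shows that the rate cannot be improved. Fix a smooth bijection $g$ of $\mathbb R$ with $g'>0$ and $g(t)=t+t^2$ for $|t|\le1/4$. The distribution function $F=1/(1+e^{-g})$ has median zero and satisfies Condition 3.2.

**Theorem 3.2 (Lower bound).** *Let $m=1$ and $\tau_1=1/2$, and let the errors $y_i-x_i^{\rm T}\beta_1^*$ be i.i.d. with law $F$. Suppose that the design contains an intercept and that the minimizer is almost surely unique. There are absolute constants $c_0,c>0$ such that, if $\zeta_p\sqrt{p/n}\le c_0$, then*
$$
d_{\rm TV}\{P_n,\ N(0,\Xi)\}\ge c\,p/\sqrt n .
$$

**Remark 3.1 (The bounds match).** Let $p\ge2$ and $n\ge Cp^2$, and draw the non-intercept covariates independently from the uniform law on $[-1,1]$. The minimizer is then almost surely unique; see Appendix B. The expected Frobenius error of $\Sigma$ is $O(p/\sqrt n)$. By the contraction inequality, the expected uniform error of $n^{-1}\sum_i|x_i^{\rm T}u|$ over unit vectors is $O(\sqrt{p/n})$. Hence, with probability at least $1/2$, we have $\zeta_p^2\lesssim p$ and Condition 3.1 holds with an absolute constant. For these designs and errors with law $F$, the distance is of exact order $p/\sqrt n$.

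**Remark 3.2 (Scope).** The number of levels is fixed, so Theorem 3.1 does not give a strong approximation of the whole quantile process. We also do not determine how $C$ depends on $\kappa$. This matters for designs with a growing number of fixed effects, for which $\kappa$ tends to zero.

### 3.3. Inference without density estimation

Wald intervals require an estimate of $J_k$, and the error of this nonparametric step limits their accuracy [25]. The convex hull method of [26] avoids that step. Its accuracy is governed by the median bias of the estimator, which Theorem 3.1 controls.

**Corollary 3.3 (Coverage).** *Split the observations into $B\ge2$ groups without using the responses. Suppose that each group satisfies the assumptions of Theorem 3.1, and that $\zeta_p\sqrt{p/n}$, computed within each group, is at most $\delta$. Let $\hat\beta_k^{(b)}$ be the estimator from group $b$. For every $a\ne0$,*
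$$
\mathbb P\Big\{\min_b a^{\rm T}\hat\beta_k^{(b)}\le a^{\rm T}\beta_k^*\le\max_b a^{\rm T}\hat\beta_k^{(b)}\Big\}\ge1-2^{1-B}-C\delta^2,
$$
*where $C$ now also depends on $B$.*

*Proof.* Write $\mathbb P(a^{\rm T}\hat\beta_k^{(b)}>a^{\rm T}\beta_k^*)=1/2+e_b$. Then $|e_b|\le1/2$, and $|e_b|\lesssim\delta$ by Theorem 3.1. The probability of non-coverage is at most $\prod_b(1/2+e_b)+\prod_b(1/2-e_b)$. The terms of odd degree in $(e_b)$ cancel. ∎

## Appendix A. Proof of Theorem 3.1

### A.1. Preliminaries

Constants depend only on the quantities listed in Theorem 3.1. Put $\eta=\max_i\|z_i\|^2=\zeta_p^2/n$ and $\delta=\sqrt{p\eta}$. Since $d_{\rm TV}\le1$, we may assume that $\delta$ is smaller than any given constant. From $\sum_i\|z_i\|^2=p$ we get
$$
n^{-1}\le p^2/n\le\delta^2,\qquad \eta\le\delta^2,\qquad \sum_i\|z_i\|^4\le\delta^2 .
$$
Choose $h=n^{-2}$ and $\sigma=2\sqrt{md/n}/\kappa$. Then $\mathbb E\|V\|^2\lesssim\delta^2$, and the characteristic function of $V$ vanishes for $\|\xi\|>\kappa\sqrt n/(2\sqrt m)$.

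Let $Z_i=I_m\otimes z_i^{\rm T}$, so that $t_i=(t_{ik})_k=Z_i\theta$ and $\sum_iZ_i^{\rm T}Z_i=I_d$. Let $f_{ik}$ be the density of $\varepsilon_{ik}$ near zero. Write $\tau=(\tau_k)_k$ and define
$$
D_i={\rm diag}\{f_{ik}(0)\}_k,\quad J=\sum_iZ_i^{\rm T}D_iZ_i,\quad \Gamma_{kl}=\min(\tau_k,\tau_l)-\tau_k\tau_l,\quad \Omega=\Gamma\otimes I_p .
$$
The eigenvalues of $J$ and $\Omega$ are bounded above and below. We must compare the law of $\hat\theta$ with $N(0,J^{-1}\Omega J^{-1})$, whose density we denote by $\gamma$.

Fix $w\le w_0/2$ so small that, for each $i$, the $m$ intervals $[x_i^{\rm T}\beta_k^*-2w,\ x_i^{\rm T}\beta_k^*+2w]$ are disjoint and each of the $m+1$ remaining gaps has probability bounded below. Put $R=w\eta^{-1/2}$. Then $|t_{ik}|\le w$ whenever $\|\theta_k\|\le R$.

We use three standard facts.

**(F1)** If $\Phi$ is a centered, $L$-Lipschitz function of a standard Gaussian vector, then [27, 28]
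$$
\mathbb E\Phi^2\le\mathbb E\|\nabla\Phi\|^2,\qquad \mathbb Ee^{\Phi}\le\mathbb Ee^{\pi^2\|\nabla\Phi\|^2/8},\qquad \mathbb P(\Phi\ge x)\le e^{-x^2/(2L^2)}\quad(x\ge0).
$$

**(F2)** If $\psi_i$ are 1-Lipschitz with $\psi_i(0)=0$, and $\varsigma_i$ are independent random signs, then for bounded $T\subset\mathbb R^n$ [28, Theorem 4.12],
$$
\mathbb E\sup_{t\in T}\Big|\sum_i\varsigma_i\psi_i(t_i)\Big|^4\le16\,\mathbb E\sup_{t\in T}\Big|\sum_i\varsigma_it_i\Big|^4 .
$$

**(F3)** Let $A$ be an $n\times p$ matrix of rank $p$, and let $H$ be the orthogonal projection onto its column space. If a $p$-subset $S$ of rows is drawn with probability $\det(A_S)^2/\det(A^{\rm T}A)$, then $\mathbb P(i\in S)=H_{ii}$ and $\mathbb P(i,j\in S)=H_{ii}H_{jj}-H_{ij}^2$ for $i\ne j$ [29].

### A.2. The density of the auxiliary solution

**Lemma A.1.** $\int(\gamma-q)_+\lesssim\delta$.

*Proof.* We use small constants $c_1\le c_2\le w$. The constant $c_2$ is chosen in Step 4, and then $c_1$ in Step 3. In Steps 1–3, fix $\theta$ with $\|\theta\|\le c_1\eta^{-1/2}$.

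*Step 1: expansion over subsets.* Let $z_S$ be the matrix with rows $z_i^{\rm T}$, $i\in S$. By the Cauchy–Binet formula,
$$
\det\nabla Q(\theta)=\sum_{S_1,\dots,S_m}\ \prod_k\Big\{\det(z_{S_k})^2\prod_{i\in S_k}K_h(r_{ik})\Big\},
$$
where each $S_k$ ranges over the $p$-subsets of $\{1,\dots,n\}$. All terms are nonnegative. To bound $q(\theta)$ below, we keep only disjoint $S_1,\dots,S_m$, with union $S$. We also keep only the event that $|r_{ik}|>h$ for all $i\notin S$ and all $k$.

For $i\in S_k$, the law of $r=r_{ik}$ weighted by $K_h(r)$ dominates $(1-Ch)f_{ik}(t_{ik})K_h(r)\,dr$. Under $K_h(r)\,dr$, the vector $(B_{il})_l$ has the law of
$$
b_{ik}=(0,\dots,0,U_{ik},1,\dots,1),
$$
where the $k$th entry $U_{ik}$ is uniform on $[0,1]$. For $i\notin S$, the vector $(B_{il})_l$ equals $I_i=\{\mathbb 1(\varepsilon_{il}\le t_{il})\}_l$ on the retained event. The restriction multiplies the probability of each of the $m+1$ values of $I_i$ by a factor of at least $1-Ch$.

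Now draw $S_1,\dots,S_m$ independently, with probabilities proportional to $\det(z_{S_k})^2\prod_{i\in S_k}f_{ik}(0)$, and draw independent uniforms $U_{ik}$. The normalizing constants multiply to $\det J$. Define
$$
\mu=\sum_k\sum_{i\in S_k}Z_i^{\rm T}(b_{ik}-\tau),\qquad \nu=\Big(\sum_{i\in S_k}\frac{f_{ik}'(0)}{f_{ik}(0)}z_i\Big)_{k\le m},\qquad \ell=\sum_k\sum_{i\in S_k}\log\frac{f_{ik}(t_{ik})}{f_{ik}(0)} .
$$
Let $\mathcal G$ be the event that the $S_k$ are disjoint and $\|\mu\|+\|\nu\|\le1$. Since $(1-Ch)^n\ge1-C/n$,
$$
q(\theta)\ge(1-C/n)\det J\ \mathbb E_{S,U}\{\mathbb 1_{\mathcal G}\,e^{\ell}\,\mathbb E_I\varphi(G)\},\qquad G=\mu+\sum_{i\notin S}Z_i^{\rm T}(I_i-\tau). \tag{A.1}
$$

*Step 2: the subsets have little effect.* Apply (F3) to $S_k$. The inclusion probabilities satisfy $H_{ii}\lesssim\eta$ and $\sum_iH_{ii}=p$. The covariance matrix of the inclusion indicators is ${\rm diag}(H_{ii})-(H_{ij}^2)_{ij}$. It is dominated by ${\rm diag}(H_{ii})$, since the Hadamard square of $H$ is positive semidefinite. Hence, for bounded coefficients $\alpha_i$,
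$$
\mathbb E\Big\|\sum_{i\in S_k}\alpha_iz_i\Big\|^2\le\Big\|\sum_iH_{ii}\alpha_iz_i\Big\|^2+\sum_iH_{ii}\alpha_i^2\|z_i\|^2\lesssim\sum_iH_{ii}^2+p\eta\lesssim\delta^2 .
$$
The expected size of $S_k\cap S_l$ for $k\ne l$ is also $O(p\eta)$. Conditioning on $U$ to treat $\mu$, we obtain
$$
\mathbb E(\|\mu\|^2+\|\nu\|^2)\lesssim\delta^2,\qquad \mathbb P(\mathcal G^c)\lesssim\delta^2. \tag{A.2}
$$

*Step 3: tilting and Fourier inversion.* Put $\lambda=-\Omega^{-1}J\theta$ and
$$
\chi(\xi)=\mathbb E\{e^{-{\rm i}\xi^{\rm T}V}(1-\lambda^{\rm T}V)\}.
$$
This is the Fourier transform of the continuous integrable function $\varphi(x)(1-\lambda^{\rm T}x)$, and it vanishes for $\|\xi\|>\kappa\sqrt n/(2\sqrt m)$. The inequality $1\ge e^{x}(1-x)$ gives
$$
\mathbb E_I\varphi(G)\ge\mathbb E_I\{e^{\lambda^{\rm T}G}\varphi(G)(1-\lambda^{\rm T}G)\}=(2\pi)^{-d}\int\chi(\xi)\,\mathbb E_Ie^{(\lambda+{\rm i}\xi)^{\rm T}G}\,d\xi. \tag{A.3}
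$$
Write $s_i=Z_i\lambda$ and $u_i=Z_i\xi$. We work on $\mathcal G$.

Consider first $\|\xi\|>c_2\eta^{-1/2}$ in the support of $\chi$. Condition 3.1 gives $\sum_i\|u_i\|\ge\kappa\sqrt{n/m}\,\|\xi\|$. The indices with $\|u_i\|>1$ contribute at most $\sum_i\|u_i\|^2=\|\xi\|^2$ to this sum, which is at most half of the lower bound. By Cauchy–Schwarz and $\sum_{i\in S}\|u_i\|^2\le m\delta^2\|\xi\|^2$,
$$
\sum_{i\notin S,\ \|u_i\|\le1}\|u_i\|^2\ge\{\kappa^2/(4m)-m\delta^2\}\|\xi\|^2\ge c\|\xi\|^2 .
$$
After tilting by $e^{s_i^{\rm T}I_i}$, each value of $I_i$ has probability bounded below. Consecutive values differ in exactly one coordinate, and each coordinate occurs in this way. The tilted characteristic function of $I_i$ therefore has modulus at most $e^{-c\|u_i\|^2}$ when $\|u_i\|\le1$. It follows that
$$
|\mathbb E_Ie^{(\lambda+{\rm i}\xi)^{\rm T}G}|\le e^{-c\|\xi\|^2}\,\mathbb E_Ie^{\lambda^{\rm T}G}.
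$$
Each of $\mathbb E_Ie^{\lambda^{\rm T}G}$, $e^\ell$, $|\chi|$ and $\det J/\gamma(\theta)$ is at most $e^{C(p+\|\theta\|^2)}$; for the first, use (A.4) below. Relative to $\gamma(\theta)$, these frequencies thus contribute to (A.1) at most
$$
\exp\{(C\delta^2+Cc_1^2-c\,c_2^2)/\eta\}\lesssim\eta\le\delta^2,
$$
provided that $c_1$ and $\delta$ are small relative to $c_2$.

Next let $\|\xi\|\le c_2\eta^{-1/2}$, and put $a_i=(t_i,s_i,u_i)$. Then $\|a_i\|\le Cc_2$. The cumulant generating function of $I_i-\tau$ is analytic, near the origin, in its argument and in the deviations $\mathbb P(\varepsilon_{ik}\le t_{ik})-\tau_k$. These deviations equal $f_{ik}(0)t_{ik}+f_{ik}'(0)t_{ik}^2/2+O(|t_{ik}|^3)$. With $v_i=s_i+{\rm i}u_i$, Taylor's theorem gives
$$
\log\mathbb Ee^{v_i^{\rm T}(I_i-\tau)}=v_i^{\rm T}D_it_i+\tfrac12v_i^{\rm T}\Gamma v_i+P_i(a_i)+O(\|a_i\|^4), \tag{A.4}
$$
where $P_i$ is a homogeneous cubic polynomial with bounded complex coefficients. Since $J\theta=-\Omega\lambda$, the quadratic terms summed over all $i$ equal $-\frac12\lambda^{\rm T}\Omega\lambda-\frac12\xi^{\rm T}\Omega\xi$. Let $\gamma_0$ be the density of $N(0,\Omega^{-1})$. Then
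$$
(2\pi)^{-d}\det J\ e^\ell\,\mathbb E_Ie^{(\lambda+{\rm i}\xi)^{\rm T}G}=\gamma(\theta)\gamma_0(\xi)e^{X},
$$
where
$$
X=\sum_iP_i(a_i)+(\lambda+{\rm i}\xi)^{\rm T}\mu+\theta^{\rm T}\nu+O\Big(\sum_i\|a_i\|^4+\sum_{i\in S}\|a_i\|^2\Big). \tag{A.5}
$$

*Step 4: averaging.* Now let $\theta\sim\gamma$ and $\xi\sim\gamma_0$ be independent of each other and of $(S,U)$. Put
$$
\mathcal D=\{\|\theta\|\le c_1\eta^{-1/2},\ \|\xi\|\le c_2\eta^{-1/2}\}.
$$
Markov's inequality gives $\mathbb P(\mathcal D^c)\lesssim\delta^2$. Combining this with (A.1)–(A.3) and the bound on large frequencies,
$$
\int(\gamma-q)_+\lesssim\delta^2+\mathbb E\{\mathbb 1_{\mathcal G}\mathbb 1_{\mathcal D}|\chi(\xi)e^X-1|\}. \tag{A.6}
$$

The $a_i$ are linear functions of a standard Gaussian vector $\mathbf g\in\mathbb R^{2d}$, with $\sum_i\|a_i\|^2\lesssim\|\mathbf g\|^2$ and $\mathbb E\|a_i\|^2\lesssim\|z_i\|^2$. Let $\bar a_i$ be the projection of $a_i$ onto $\mathbb B(Cc_2)$, so that $\bar a_i=a_i$ on $\mathcal D$. Put
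$$
N=\sum_i\|\bar a_i\|^4,\qquad P=\sum_iP_i(\bar a_i).
$$
Minkowski's inequality gives $(\mathbb EN^2)^{1/2}\lesssim\sum_i\|z_i\|^4\le\delta^2$. Also, $\sqrt N$ is the Euclidean norm of $(\|\bar a_i\|^2)_i$, so it is $O(c_2)$-Lipschitz in $\mathbf g$. By (F1), for any prescribed constant $C'$ we have $\mathbb Ee^{C'N}\lesssim1$ once $c_2$ is small enough.

The real and imaginary parts of $P$ are odd Lipschitz functions of $\mathbf g$, and hence centered. Their squared gradients are at most $CN$, with $C$ independent of $c_2$. By (F1), $\mathbb E|P|^2\lesssim\delta^2$, and $\mathbb Ee^{C'{\rm Re}\,P}\lesssim1$ for any prescribed $C'$ once $c_2$ is small enough.

Given $(S,U)$ in $\mathcal G$, the linear terms in (A.5) are centered Gaussian with variance $O(\|\mu\|^2+\|\nu\|^2)=O(1)$. The term $\sum_{i\in S}\|a_i\|^2$ is a nonnegative Gaussian quadratic form with trace $O(\delta^2)$. Its $L^2$ norm is therefore $O(\delta^2)$, and its exponential moment of any prescribed order is bounded for small $\delta$. By Hölder's inequality, conditionally on $(S,U)$ in $\mathcal G$,
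$$
\mathbb E(\mathbb 1_{\mathcal D}e^{2{\rm Re}X})\lesssim1,\qquad \mathbb E(\mathbb 1_{\mathcal D}|X|^2)\lesssim\delta^2+\|\mu\|^2+\|\nu\|^2 .
$$
Moreover, $|\chi(\xi)-1|\le\mathbb E_V(|\xi^{\rm T}V|+|\lambda^{\rm T}V|)$, so $\mathbb E|\chi(\xi)-1|^2\lesssim\mathbb E\|V\|^2\lesssim\delta^2$. Finally,
$$
|\chi e^X-1|\le|\chi-1|e^{{\rm Re}X}+|X|(1+e^{{\rm Re}X}).
$$
Cauchy–Schwarz and (A.2) show that the right-hand side of (A.6) is $O(\delta)$. ∎

### A.3. Quadratic growth around the auxiliary solution

Let $\Delta_k$ be the largest distance from $\tilde\theta_k$ to a minimizer of $L_k$.

**Lemma A.2.** *For each $k$, $\ \mathbb E\{\min(\Delta_k,1);\ \tilde\theta_k\text{ exists},\ \|\tilde\theta_k\|\le R\}\lesssim\delta$.*

*Proof.* We drop the index $k$ and use (2.2) for this level alone. The weight $\Psi(y,\theta)$ depends on $y$ only through the residuals clipped to $[-h,h]$. Condition on $\tilde\theta=\theta\in\mathbb B(R)$ and on the clipped residuals. This fixes the $B_i$ and $V=Q(\theta)$.

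By (2.2), the $r_i$ are conditionally independent. Each is either fixed in $(-h,h)$, or has its original law at this $\theta$ conditioned on $r_i\ge h$ or on $r_i\le-h$. Thus, for $2h\le s\le w$, the conditional probability of $|r_i|\le s$ is at least $\underline fs/2$. On an enlarged space there are conditionally independent Bernoulli variables $A_i\le\mathbb 1(|r_i|\le s)$ with mean $\underline fs/2$.

Put $\psi_i(t)=(1-B_i)t_++B_i(-t)_+$, so that $\rho_\tau(-t)=(B_i-\tau)t+\psi_i(t)$. If $|r_i|>h$, then
$$
\rho_\tau(r_i-t)-\rho_\tau(r_i)=(B_i-\tau)t+\{\psi_i(t)-|r_i|\}_+ .
$$
If $|r_i|\le h$, the left-hand side is at least $\rho_\tau(-t)-2h$. Summing over $i$ gives, for all $v\in\mathbb R^p$,
$$
L(\theta+v)-L(\theta)\ge V^{\rm T}v+\sum_iA_i\{\psi_i(z_i^{\rm T}v)-s\}_+-2/n. \tag{A.7}
$$

Let $C_0$ be a large constant, and suppose that $C_0(\delta+\|V\|)\le\varrho\le1$. For $\|v\|=\varrho$, Condition 3.1 gives
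$$
\sum_i\psi_i(z_i^{\rm T}v)=\sum_i\rho_\tau(-z_i^{\rm T}v)-V^{\rm T}v\ge2c_3\sqrt n\,\varrho
$$
for some $c_3>0$. Take $s=c_3\varrho/\sqrt n$, which lies in $[2h,w]$. The sum in (A.7) then has conditional mean at least $\underline fc_3^2\varrho^2/2$. For large $C_0$, the quantity $|V^{\rm T}v|+2/n$ is at most half of this value.

Let $Y$ be the supremum over $\|v\|\le\varrho$ of the absolute deviation of that sum from its conditional mean. Symmetrization and (F2) give
$$
\mathbb EY^4\lesssim\varrho^4\,\mathbb E\Big\|\sum_i\varsigma_iA_iz_i\Big\|^4\lesssim\varrho^4\,\mathbb E\Big(\sum_iA_i\|z_i\|^2\Big)^2\lesssim\varrho^4(p^2s^2+p\eta s)\lesssim\varrho^6\delta^2 ,
$$
where the last step uses $n^{-1/2}\le\delta\le\varrho$. If $Y<\underline fc_3^2\varrho^2/4$, then (A.7) is positive on the sphere $\|v\|=\varrho$, and convexity gives $\Delta<\varrho$. Hence the conditional probability of $\Delta\ge\varrho$ is $O(\delta^2/\varrho^2)$.

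Integrating over $\varrho$ bounds the conditional mean of $\min(\Delta,1)$ by $C(\delta+\|V\|)$. The result follows from $\mathbb E\|V\|\lesssim\delta$. ∎

### A.4. From distance in norm to total variation

Let $\omega:\mathbb R^d\to[0,1]$ be smooth, equal to one on $\mathbb B(R/2)$ and supported in the interior of $\mathbb B(R)$, with $\|\nabla\omega\|\le1$. Such a function exists because $R$ is large.

**Lemma A.3.** *Let $\Phi$ be $C^2$ on $\mathbb B(R)$ with $\nabla^2\Phi\preceq CI_d$. Put $u=\omega^2e^{-\Phi}$, extended by zero, and $M=\int_{\mathbb B(R)}e^{-\Phi}$. Then, for all $D\in\mathbb R^d$,*
$$
\int|u(\theta-D)-u(\theta)|\,d\theta\lesssim M\|D\| .
$$

*Proof.* Let $\partial$ be the derivative in a unit direction, and put $T=\int\omega^2(\partial\Phi)^2e^{-\Phi}$. Integration by parts gives
$$
T=\int(2\omega\,\partial\omega\,\partial\Phi+\omega^2\partial^2\Phi)e^{-\Phi}\le2\sqrt{TM}+CM ,
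$$
so $T\lesssim M$. Therefore $\int|\partial u|\le2M+\sqrt{TM}\lesssim M$. Integrate along the segment from $0$ to $D$. ∎

*Proof of Theorem 3.1.* For $\theta\in\mathbb B(R)$, define the configuration $o=(o_1,\dots,o_n)$ of $y$ relative to $\theta$ as follows. If $|r_{ik}|\le w$ for some $k$, which is then unique, set $o_i=(k,r_{ik})$. Otherwise let $o_i\in\{0,\dots,m\}$ be the number of levels $k$ with $r_{ik}>0$.

For fixed $\theta$, $o_i$ has a density $g_i(o_i;t_i)$ with respect to a fixed measure, namely Lebesgue measure on $m$ copies of $[-w,w]$ plus counting measure. This density is either $f_{ik}(t_{ik}+r)$ or the probability of a gap between two shifted windows. By Condition 3.2 and the choice of $w$, it is bounded below and has bounded first and second derivatives in $t_i$. Consequently
$$
\Phi_o(\theta)=-\sum_i\log g_i(o_i;Z_i\theta)\quad\text{satisfies}\quad\nabla^2\Phi_o\preceq C\sum_iZ_i^{\rm T}Z_i=CI_d .
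$$
Since $h\le w$, the weight $\Psi(y,\theta)$ is a function $\Psi(o)$ of the configuration alone. By (2.2), the pair consisting of $\tilde\theta$ and the configuration relative to it has density $\Psi(o)e^{-\Phi_o(\theta)}$ on $\{\tilde\theta\in\mathbb B(R)\}$.

Because $2\sqrt\eta\le w$, the increments $L_k(\tilde\theta_k+v)-L_k(\tilde\theta_k)$ for $\|v\|\le2$ are determined by $o$. By convexity, so is the event $\mathcal E=\{\max_k\Delta_k\le1\}$. On $\mathcal E$, the sets $\arg\min L_k-\tilde\theta_k$ are determined by $o$ as well. The selection rule commutes with translations, so $\hat\theta=\tilde\theta+D(o)$ on $\mathcal E$ for some function $D$.

Let $A$ be a Borel set. All expectations below are restricted to the event that $\tilde\theta$ exists and lies in $\mathbb B(R)$. Applying Lemma A.3 for each fixed $o$ gives
$$
\begin{aligned}
\mathbb P(\hat\theta\in A)&\ge\mathbb E\{\omega^2(\tilde\theta)\mathbb 1_{\mathcal E}\mathbb 1_A(\tilde\theta+D)\}\\
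&\ge\mathbb E\{\omega^2(\tilde\theta)\mathbb 1_{\mathcal E}\mathbb 1_A(\tilde\theta)\}-C\,\mathbb E(\|D\|\mathbb 1_{\mathcal E})\\
&\ge\int_{A\cap\mathbb B(R/2)}q-C\sum_k\mathbb E\min(\Delta_k,1).
\end{aligned}
$$
The $\gamma$-probability of the complement of $\mathbb B(R/2)$ is $O(p/R^2)=O(\delta^2)$. Lemmas A.1 and A.2 now yield
$$
\mathbb P(\hat\theta\in A)\ge\int_A\gamma-C\delta .
$$
Applying this to $A$ and to its complement bounds the total variation distance by $C\delta$. This distance is invariant under invertible linear maps, so the theorem follows. ∎

## Appendix B. Proof of Theorem 3.2

Rotate the standardized design so that the first coordinate of every $z_i$ is $n^{-1/2}$. In this appendix $\theta_1$ denotes the first coordinate of $\theta\in\mathbb R^p$, and $\theta_{-1}$ the remaining ones. With $t_i=z_i^{\rm T}\theta$ we have $\sum_it_i=\sqrt n\,\theta_1$ and $\sum_it_i^2=\|\theta\|^2$. The error density $f=F(1-F)g'$ has $f(0)=1/4$, so $\gamma$ is the density of $N(0,4I_p)$.

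Almost surely, the minimizer is unique and interpolates exactly $p$ observations. Splitting according to this set $S$ and the signs of the other residuals gives the exact density of [1]:
$$
q_0(\theta)=\sum_{(S,B)}|\det z_S|\prod_{i\in S}f(t_i)\prod_{i\notin S}F(t_i)^{B_i}\{1-F(t_i)\}^{1-B_i}. \tag{B.1}
$$
The sum is over nonsingular $p$-subsets $S$ and values $B_i\in\{0,1\}$, $i\notin S$, that can be completed by values $B_i\in[0,1]$, $i\in S$, so that $\sum_i(B_i-\frac12)z_i=0$. This index set does not depend on $\theta$.

Consider the region
$$
\mathcal R=\{2\le\theta_1\le4,\ \ 4(p-1)\le\|\theta_{-1}\|^2\le100p\}.
$$
On $\mathcal R$ we have $\|\theta\|^2\ge4p$ and $\max_i|t_i|\le Cc_0$. In particular $g'(t_i)=1+2t_i$, and the constraint on $B$ gives $\sum_i(B_i-\frac12)g'(t_i)=0$. Hence $\sqrt n$ times the logarithmic derivative in $\theta_1$ of any term of (B.1) equals
$$
-\sum_i\{F(t_i)-\tfrac12\}g'(t_i)+\sum_{i\in S}\Big[\frac{f'(t_i)}{f(t_i)}-\{B_i-F(t_i)\}g'(t_i)\Big].
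$$
Near zero,
$$
\{F(t)-\tfrac12\}g'(t)=t/4+3t^2/4+O(|t|^3),\qquad f'(t)/f(t)=2+O(|t|).
$$
For small $c_0$, the expression above is therefore at most
$$
-\frac{\sqrt n\,\theta_1}{4}-\frac34\|\theta\|^2+\frac52p+Cc_0(\|\theta\|^2+p)\le-\frac{\sqrt n\,\theta_1}{4}-\frac p4 .
$$
Since this holds for every term, the ratio $\Lambda=q_0/\gamma$ satisfies $\partial_{\theta_1}\log\Lambda\le-a$ on $\mathcal R$, where $a=p/(4\sqrt n)\le1$.

Let $e_1$ be the first basis vector and put $\mathcal R'=\mathcal R\cap\{\theta_1\le3\}$. For $\theta\in\mathcal R'$ we have $\Lambda(\theta+e_1)\le e^{-a}\Lambda(\theta)$, and thus
$$
|\Lambda(\theta)-1|+|\Lambda(\theta+e_1)-1|\ge1-e^{-a}\ge a/2 .
$$
On $\mathcal R'$, $\gamma(\theta+e_1)\ge e^{-1}\gamma(\theta)$. Also $\int_{\mathcal R'}\gamma$ is bounded below by an absolute constant, because a chi-squared variable is at least its mean with probability at least $0.3$, and exceeds $25$ times its mean with probability at most $0.04$. Integrating over $\mathcal R'$ gives $\int|q_0-\gamma|\ge ca$, which proves the theorem. ∎

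It remains to justify the uniqueness claim in Remark 3.1. Let $p\ge2$. For almost every value of the non-intercept covariates, any $p$ rows of the design are linearly independent. If the minimizer is not unique, the solution polytope has an edge along which exactly $p-1$ residuals vanish. Call their index set $S'$. The slope of the loss along this edge is zero, so some signed sum $\sum_{i\notin S'}\pm x_i$ lies in the span of $\{x_i:i\in S'\}$. There are finitely many such relations, and each is a nontrivial polynomial equation in the covariates. They therefore all fail almost everywhere.

## References

[1] Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica* 46.

[2] Koenker, R. (2005). *Quantile Regression*. Cambridge University Press.

[3] Bahadur, R. R. (1966). A note on quantiles in large samples. *Ann. Math. Statist.* 37.

[4] Kiefer, J. (1967). On Bahadur's representation of sample quantiles. *Ann. Math. Statist.* 38.

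[5] Reiss, R.-D. (1989). *Approximate Distributions of Order Statistics*. Springer.

[6] Spady, R. H. (1991). Saddlepoint approximations for regression models. *Biometrika* 78.

[7] De Angelis, D., Hall, P. and Young, G. A. (1993). Analytical and bootstrap approximations to estimator distributions in $L^1$ regression. *J. Amer. Statist. Assoc.* 88.

[8] Portnoy, S. (2012). Nearly root-$n$ approximation for regression quantile processes. *Ann. Statist.* 40.

[9] Welsh, A. H. (1989). On M-processes and M-estimation. *Ann. Statist.* 17.

[10] He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. *J. Multivariate Anal.* 73.

[11] Belloni, A., Chernozhukov, V., Chetverikov, D. and Fernández-Val, I. (2019). Conditional quantile processes based on series or many regressors. *J. Econometrics* 213.

[12] Pan, X. and Zhou, W.-X. (2021). Multiplier bootstrap for quantile regression: non-asymptotic theory under random design. *Inf. Inference* 10.

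[13] He, X., Pan, X., Tan, K. M. and Zhou, W.-X. (2023). Smoothed quantile regression with large-scale inference. *J. Econometrics* 232.

[14] Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

[15] Bai, Y., Mei, S., Wang, H. and Xiong, C. (2021). Understanding the under-coverage bias in uncertainty estimation. *NeurIPS* 34.

[16] Gibbs, I., Cherian, J. J. and Candès, E. J. (2025). Correcting the coverage bias of quantile regression. arXiv:2511.00820.

[17] Arellano, M., Higgins, A. and Weidner, M. (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.

[18] Chiang, H. D. and Wu, W. B. (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.

[19] He, X., Pan, X., Tan, K. M. and Zhou, W.-X. (2022). Scalable estimation and inference for censored quantile regression process. *Ann. Statist.* 50. arXiv:2210.12629.

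[20] Fernandes, M., Guerre, E. and Horta, E. (2021). Smoothing quantile regressions. *J. Bus. Econom. Statist.* 39.

[21] Skovgaard, I. M. (1990). On the density of minimum contrast estimators. *Ann. Statist.* 18.

[22] Esseen, C.-G. (1945). Fourier analysis of distribution functions. *Acta Math.* 77.

[23] Fisher, R. A. (1934). Two new properties of mathematical likelihood. *Proc. Roy. Soc. London A* 144.

[24] Boos, D. D. (1985). A converse to Scheffé's theorem. *Ann. Statist.* 13.

[25] Hall, P. and Sheather, S. J. (1988). On the distribution of a studentized quantile. *J. Roy. Statist. Soc. B* 50.

[26] Kuchibhotla, A. K., Balakrishnan, S. and Wasserman, L. (2024). The HulC: confidence regions from convex hulls. *J. Roy. Statist. Soc. B* 86.

[27] Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206. Springer.

[28] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

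[29] Lyons, R. (2003). Determinantal probability measures. *Publ. Math. Inst. Hautes Études Sci.* 98.
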